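# A short proof that constrained causal satisfiability is NEXP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläser, Dörfler, Liśkiewicz and van der Zander showed that interventional satisfiability with summation is NEXP-complete in two settings: linear formulas with a prescribed causal graph, and polynomial formulas with a small model. We prove both results with one reduction and one algorithm. In the graph case, the reduction outputs three inequalities and uses neither sums nor interventions. It therefore also settles the observational case, which they left open.

## 1. Setting and results

We use the definitions of [1]. Fix $c\ge2$ and let $\mathit{Val}=\{0,\dots,c-1\}$.

**Models.** A model has variables $V_1,\dots,V_N$ with values in $\mathit{Val}$, a finite-valued random noise $U$, and an acyclic system of mechanisms. The mechanism $F_i$ computes $V_i$ from $U$ and other variables.

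The model *respects* a DAG $G$ on its variables if each $F_i$ reads only $U$ and parents of $V_i$. It is *Markovian* if $U=(U_1,\dots,U_N)$ has mutually independent components and $F_i$ reads only the component $U_i$.

**Events.** There are three layers, each contained in the next.

1. Observational events are Boolean combinations $\delta$ of atoms $V=v$.
2. Interventional events have the form $[\alpha]\delta$. This says that $\delta$ holds after the mechanisms of the variables in the partial assignment $\alpha$ are replaced by the assigned constants.
3. Counterfactual events are Boolean combinations of interventional events.

Given the mechanisms, every event is true or false at each value $u$ of $U$. This defines its probability $\mathbb P(\cdot)$.

**Formulas.** Terms of baseΣ are built from probabilities by sums $\sum_x$, where the dummy variable $x$ ranges over $\mathit{Val}$. Terms of linΣ may also use $+$. Terms of polyΣ may also use $-$ and $\cdot$. A formula is a Boolean combination of inequalities $t\le t'$. We write $0$ for the probability of a contradiction, and $t>0$ for $\neg(t\le0)$.

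**Problems.**

- DAG-SAT: given $\varphi$ and $G$, does some Markovian model respecting $G$ satisfy $\varphi$?
- SM-SAT: given $\varphi$ and a unary number $p$, does some model whose noise has support of size at most $p$ satisfy $\varphi$?

> **Theorem.** For every fixed $c\ge2$, the following problems are NEXP-complete.
>
> **(a)** DAG-SAT for baseΣ and for linΣ, at each of the layers 1, 2 and 3. Hardness holds even without sums.
>
> **(b)** The problems in (a) without the Markov requirement, at layers 2 and 3.
>
> **(c)** SM-SAT for polyΣ, at layers 2 and 3.
>
> Since formulas are closed under negation, the corresponding validity problems are co-NEXP-complete.

### Previous results

Without constraints on the model, observational linear satisfiability without sums is NP-complete [5]. With sums, linear satisfiability is complete for $\mathrm{NP}^{\mathrm{PP}}$, PSPACE and NEXP at layers 1, 2 and 3 respectively [2]. For polyΣ it is complete for succ-∃ℝ at every layer [2, 3, 4].

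The main results of [1] are (a) at layer 2, with its extension to layer 3, and (c). I know of no other proofs of them. Part (b) is included so that the graph result is covered under either convention on the noise.

### What is new

**A simpler proof.** The hardness proofs in [1] encode Bernays–Schönfinkel sentences. They introduce variables for every relation, every argument position and every occurrence of a relation, and link these by consistency equations. The small-model proof also needs a gadget that fixes a causal order, equations that force determinism, and equations that restrict dependencies. For membership, the graph is translated into counterfactual constraints and the NEXP bound of [2] is invoked.

We need none of these steps. All lower bounds come from forbidding one three-clause event, and all upper bounds come from one algorithm. The proof of the Theorem uses no result about probabilistic or causal logics.

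**Layer 1.** In [1] this case of (a) is shown to be hard for $\mathrm{NP}^{\mathrm{PP}}$ and for ∃ℝ, and the linear version is conjectured to be $\exists\mathbb R^\Sigma$-complete. Since $\exists\mathbb R^\Sigma\subseteq\mathrm{PSPACE}$ [3], the conjecture is false unless PSPACE = NEXP.

**Independent noise.** The translation used for membership in [1] does not enforce the Markov requirement (see Section 4). Our upper bound does.

### Tools and credit

Besides Carathéodory's theorem, we use two classical facts. The first replaces the hardness of Bernays–Schönfinkel satisfiability used in [1]. The second is also used in [1].

**Fact 1** (succinct 3-colouring [6]). The following problem is NEXP-complete. Given a Boolean circuit $C$ with $2n$ inputs, is there a map $\chi:\{0,1\}^n\to\{01,10,11\}$ such that $\chi(x)\ne\chi(y)$ whenever $C(x,y)=1$?

**Fact 2** (Renegar [7, Theorem 1.1]). Satisfiability over $\mathbb R$ of a quantifier-free formula of length $S$ in $q$ unknowns, written with $0,1,+,-,\cdot,\le$, is decidable in time $S^{O(q)}$.

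Renegar's bound is $\mathrm{poly}(L)\,(md)^{O(q)}$ for $m$ polynomials of degree $d$ with $L$-bit coefficients. This gives the form above, because $m,d,L=O(S)$ and multiplying out produces at most $(S+1)^q$ monomials per polynomial.

Three ideas are borrowed.

- The two-copy test for a colouring is the one used by Chen, Huang, Lu and Tan [8] for dependency quantified Boolean formulas. It goes back in spirit to Peterson and Reif [9].
- Step 1 of Section 3 combines the small-support argument of Fagin, Halpern and Megiddo [5] with the source-by-source use of Carathéodory's theorem by Rosset, Gisin and Wolfe [10].
- Step 2 of Section 3, for a single source, is the small-model algorithm of [1].

## 2. Hardness

We first take $c=2$. Let $C$ be an instance of Fact 1. Introduce one bit $w_j$ for each gate of $C$. Let $E(x,y,w)$ be the usual Tseitin formula, which says that all gate values $w_j$ are correct on input $(x,y)$ and that the output is 1. Thus $C(x,y)=1$ if and only if $E(x,y,w)$ holds for some $w$.

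For two-bit strings $a,b$, define

$$\beta(x,y,w,a,b):\qquad (a=00)\ \vee\ (x=y\wedge a\ne b)\ \vee\ \big(E(x,y,w)\wedge a=b\big).$$

This is a propositional formula of polynomial size. For any $f,g:\{0,1\}^n\to\{0,1\}^2$,

$$\beta(x,y,w,f(x),g(y))\text{ is false for all }x,y,w\iff f=g\text{ and }f\text{ is a proper 3-colouring.}\tag{$*$}$$

Indeed, the first clause excludes a fourth colour, the second forces $f=g$, and the third then excludes monochromatic edges.

**The instances.** Take tuples of variables $X,Y,W,A,B$ of the same lengths as $x,y,w,a,b$, and read $\beta$ as an event about them. Write $R=(X,Y,W)$ and $r=(x,y,w)$. Let $G$ have exactly the edges $X_i\to A_j$ and $Y_i\to B_j$, for all $i,j$.

For parts (a), (b) and (c) respectively, the formulas are

$$\mathbb P(R=0\cdots0)>0\ \wedge\ \mathbb P(R=1\cdots1)>0\ \wedge\ \mathbb P(\beta)\le0,\tag{1}$$

$$\sum_r\mathbb P([R=r]\,\beta)\le0,\tag{2}$$

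$$\sum_{r,a,b}\mathbb P([X=x]\,A=a)\cdot\mathbb P([Y=y]\,B=b)\cdot\mathbb P([R=r,A=a,B=b]\,\beta)\le0.\tag{3}$$

Formulas (1) and (2) come with the graph $G$, and (3) comes with $p=1$. Each is computable in polynomial time and lies in the weakest language of its part of the Theorem.

**Suppose a proper colouring $\chi$ exists.** Use the mechanisms $A:=\chi(X)$ and $B:=\chi(Y)$. By $(*)$, the event $\beta$ is then false whatever value $R$ has.

Letting $R$ consist of independent fair bits gives a Markovian model of (1) and (2) that respects $G$.

Letting $R$ be constant gives a model with a single noise value. It satisfies (3): if $(a,b)=(\chi(x),\chi(y))$ then the third factor vanishes, and otherwise one of the first two does.

**Suppose no proper colouring exists.** Take any model and fix a noise value $u$ of probability $\varepsilon>0$. Let $f(x)$ be the value of $A$ at $u$ under the intervention $X=x$. Let $g(y)$ be the value of $B$ at $u$ under the intervention $Y=y$. By $(*)$, there is $r=(x,y,w)$ such that $\beta(r,a,b)$ is true for $a=f(x)$ and $b=g(y)$.

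- The summand of (3) indexed by $(r,a,b)$ is at least $\varepsilon\cdot\varepsilon\cdot1$. All summands are nonnegative, so (3) fails.

- Suppose the model respects $G$. Then $A$ reads only $X$ and the noise, and $B$ reads only $Y$ and the noise. So at $u$, the intervention $R=r$ gives $A=a$ and $B=b$. The summand of (2) indexed by $r$ is at least $\varepsilon$, and (2) fails.

- Suppose the model is moreover Markovian and satisfies the first two conjuncts of (1). Each variable in $R$ is a function of its own noise and takes both values with positive probability. By independence, the event "$R=r$, and the noise components of $A$ and $B$ are as in $u$" has positive probability. This event implies $\beta$, so (1) fails.

**Larger domains.** For $c>2$, use the same formulas, with $\beta$ reading a variable as the bit 1 if its value is 1 and as the bit 0 otherwise. In the first direction, apply $\chi$ to these bits. In the second, let $f(x),g(y)$ be the bits of the values taken by $A,B$, and let $a,b$ be those values themselves. Nothing else changes. ∎

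## 3. Membership

We treat layer 3, which contains the other two. In case (a), the noise consists of $k=N$ independent *sources* $U_1,\dots,U_k$. In cases (b) and (c), regard the whole noise as one source, so $k=1$. In every case, each mechanism reads one source.

In case (c) we may assume that every variable of the model occurs in $\varphi$. Any other variable is never intervened on, so it can be eliminated by substituting its mechanism.

**Step 1: polynomially many values per source suffice.** In case (c) this holds by definition, with $s=p$ values.

In cases (a) and (b), let $t_1,\dots,t_m$ be the sides of the inequalities in $\varphi$, so $m\le|\varphi|$. Fix a model of $\varphi$. Each $t_i$ is a sum of probabilities, and hence the expectation of a sum of indicators. So there is an $\mathbb R^m$-valued function $h$, determined by the mechanisms alone, with

$$(t_1,\dots,t_m)=\mathbb E\,h(U_1,\dots,U_k)=\sum_j\Pr(U_1=j)\;\mathbb E\,h(j,U_2,\dots,U_k).$$

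The second equality uses independence.

The right side is a convex combination of points of $\mathbb R^m$. By Carathéodory's theorem, it equals a convex combination of at most $m+1$ of those points. Take the new coefficients as the law of $U_1$, keeping the sources independent and the mechanisms unchanged. No $t_i$ changes, so $\varphi$ still holds. Repeat for $U_2,\dots,U_k$ in turn. Every source now has at most $s=m+1$ values.

**Step 2: guess the mechanisms and solve for the probabilities.** Let $\ell$ be the input length, so $N,k,s=O(\ell)$. By Step 1 we may let every source range over $\{1,\dots,s\}$, allowing values of probability zero.

Guess each mechanism as a table with at most $s\,c^N$ entries. In cases (a) and (b), its arguments are its source and its parents in $G$. In case (c), first guess an order of the variables, and use the earlier variables as parents.

Introduce a real unknown $z_{ij}$ for $\Pr(U_i=j)$. Expand all sums in $\varphi$, and replace each probability $\mathbb P(\delta)$ by

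$$\sum_{\substack{u\in\{1,\dots,s\}^k\\ \delta\text{ is true at }u}}\ \prod_{i=1}^k z_{i,u_i}.$$

Whether $\delta$ is true at $u$ is computed from the tables. Finally, add the constraints $z_{ij}\ge0$ and $\sum_j z_{ij}=1$.

The solutions of the resulting formula are exactly the laws of the sources for which the guessed mechanisms satisfy $\varphi$. The expansion contains at most $\ell c^\ell$ probabilities, and each becomes a sum of at most $s^k$ monomials. So the formula has length $S=2^{\mathrm{poly}(\ell)}$ and is built in exponential time. It has only $ks=O(\ell^2)$ unknowns, so Fact 2 decides it in time $S^{O(ks)}=2^{\mathrm{poly}(\ell)}$. Accept if it is satisfiable.

This is a NEXP algorithm, and the Theorem is proved. ∎

## 4. Remarks

**Why independence must be handled.** The membership proof in [1] adds counterfactual equations saying that each variable depends only on its parents, and then asks for an unconstrained model. Those equations do not make the noise independent. On the edgeless graph with two nodes $X,Y$, the formula

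$$\mathbb P(X=0\wedge Y=0)>0\ \wedge\ \mathbb P(X=1\wedge Y=1)>0\ \wedge\ \mathbb P(X=0\wedge Y=1)\le0$$

has no Markovian model. Yet its translation is satisfied by $X:=U$ and $Y:=U$, for a fair bit $U$. That argument therefore gives membership for (b), while Section 3 also covers (a). Some real algebra is unavoidable for (a): the problem is ∃ℝ-hard [1], so its membership in NEXP implies ∃ℝ ⊆ NEXP.

**Richer terms.** Section 3 also works when terms carry coefficients written in binary. In case (c), conditional probabilities may be allowed too. Require their denominators to be positive, and bring each expanded inequality over a common denominator. Degrees and coefficient lengths remain $2^{\mathrm{poly}(\ell)}$, so Renegar's bound still applies.

## Appendix: the other two theorems of [1]

The remaining two theorems of [1] also have short proofs. They are not needed above.

**A. At layer 3, DAG-SAT is polynomial-time equivalent to unconstrained satisfiability, for baseΣ, linΣ and polyΣ.**

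*Proof.* For baseΣ and linΣ, both problems are NEXP-complete. For the unconstrained problem this is due to [2], and it also follows from our proof. For hardness, replace the product in (3) by the probability of the conjunction of its three events. The offending summand is then at least $\varepsilon$. For membership, run Steps 1 and 2 with one source and a guessed order.

For polyΣ we use two published results. Unconstrained satisfiability is succ-∃ℝ-complete at layers 1 and 3 [2, 3, 4]. The class succ-∃ℝ equals nondeterministic exponential time on a real RAM [3].

DAG-SAT is hard for this class already at layer 1, because by the chain rule every joint distribution comes from a Markovian model on a complete DAG. For membership, apply Step 1 to the list of all probabilities in the expanded formula. Then $s$ and $s^k$ are both $2^{\mathrm{poly}(\ell)}$. A real RAM can therefore guess the tables and the numbers $z_{ij}$, and evaluate the formula of Step 2. So both problems are succ-∃ℝ-complete. ∎

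**B. Deciding whether a given Bayesian network with rational tables satisfies a layer-1 polyΣ formula is in $\mathrm P^{\#\mathrm P}$.**

*Proof.* It suffices to find the sign of a term $t$. Let $\pi$ be the joint distribution of the network, and rename the dummy variables so that they are distinct. Replace each $\sum_x t'$ by $c\cdot t'$. Replace each occurrence of $\mathbb P(\delta)$ by $c^N\pi(\xi)\,\mathbf 1[\xi\models\delta]$, with a fresh $\xi\in\mathit{Val}^N$. Call the result $T(\rho)$, where $\rho$ lists all the $x$ and $\xi$.

By induction on subterms, $t$ is the average of $T(\rho)$ over all $\rho$. For products, this uses that the two factors bind disjoint variables.

Let $D$ be the product of all denominators in the tables, and let $e$ be the number of occurrences of $\mathbb P$ in $t$. Then $D^eT(\rho)$ is an integer computable in polynomial time. So $t$ has the sign of $\sum_\rho D^eT(\rho)$. Splitting this sum into its positive and negative summands writes it as a difference of two #P functions. ∎
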